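\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lema}{Lemma}[section]
\newtheorem{prop}[lema]{Proposition}
\newtheorem{coro}[lema]{Corollary}
\newtheorem{teor}[lema]{Theorem}
\theoremstyle{definition}
\newtheorem{obse}[lema]{Remark}

\newcommand{\la}{\lambda}
\newcommand{\kr}{{\sf k}}
\newcommand{\lr}{{\sf lr}}
\newcommand{\kron}{\chi^\lambda\otimes\chi^\mu}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\begin{center}
{\Large\bf Kronecker products and generic determinants}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A theorem of Dvir and of Clausen and Meier gives the longest row and the longest
column found among the components of a Kronecker product $\kron$ of irreducible
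characters of ${\sf S}_n$. We extend it to a theorem of Greene type: the largest
number of cells that a component has in the union of its first $r$ rows and
first $c$ columns is the rank of an explicit generic $n\times n$ matrix. The
determinant of such a matrix locates the maximal components, the minimal
components, and the extremal components for every order that interleaves rows
and columns. It follows that the intersection of the diagrams of all components
can be computed in randomized polynomial time, whereas membership in their union
is NP-hard. For partitions of bounded Durfee size we also obtain a randomized
polynomial-time test for the positivity of Kronecker coefficients, up to moving
a bounded number of cells.
\end{abstract}

\section{Introduction}

For a partition $\la$ of $n$, let $\chi^\la$ be the irreducible complex
character of the symmetric group ${\sf S}_n$ that it indexes. We call $\nu$ a
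{\bf component} of the Kronecker product $\kron$ if
\[
\kr(\la,\mu,\nu):=\langle\kron,\chi^\nu\rangle
\]
is positive. For arbitrary $\la$ and $\mu$, positive combinatorial rules for
this number are known when $\nu$ is a hook (Blasiak~\cite{bla}) and when $\nu$
has two rows (Lauda and Panova~\cite{lp}). The problem of finding the components
is a separate one. Ikenmeyer, Mulmuley and Walter~\cite{imw} showed that
deciding whether a given $\nu$ is a component is NP-hard, and the two rules above
do not by themselves give an efficient test, even for their own families.

It is therefore reasonable to ask first for the extremal components.
Vallejo~\cite{val} and Avella-Alaminos and Vallejo~\cite{av} described the
multiplicity of a component that is maximal or minimal in the dominance order,
and produced minimal components from discrete tomography. On the position of the
components, the basic result is due to Dvir~\cite{dvir} and to Clausen and
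Meier~\cite{cm}:
\begin{equation}\label{eq:dvir}
\max\nu_1=|\la\cap\mu|,\qquad \max\nu'_1=|\la\cap\mu'|,
\end{equation}
where $\nu$ runs over the components and the prime denotes conjugation.

In this paper we extend~\eqref{eq:dvir} to any number of rows and columns taken
together, much as Greene's theorem~\cite{gre} extends Schensted's. We identify a
partition with its set of cells and write
\[
H(r,c)=\{(i,j)\mid i\le r \text{ or } j\le c\}.
\]
Let $X$ and $Y$ be $n\times n$ matrices of independent indeterminates. We form
two $n\times n$ matrices, with rows indexed by the cells $(i,j)$ of $\la$ and
columns by the cells $(p,q)$ of $\mu$:
\begin{equation}\label{eq:matrices}
\bigl(X_{ip}Y_{jq}\bigr)\qquad\text{and}\qquad\bigl(X_{iq}Y_{jp}\bigr).
\end{equation}
The first is called {\bf straight}, or of type $+$, and the second
{\bf crossed}, or of type $-$. We prove (Theorem~\ref{teor:greene}) that if $M$
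is the sum of $r$ straight and $c$ crossed matrices, in disjoint sets of
indeterminates, then
\[
\max\{\,|\nu\cap H(r,c)| : \kr(\la,\mu,\nu)>0\,\}=\rank M .
\]
In particular, $\kron$ contains a hook if and only if
$\det(X_{ip}Y_{jq}+\widetilde X_{iq}\widetilde Y_{jp})$ is not identically zero.

The formula comes from a finer statement (Theorem~\ref{teor:soporte}). The
monomials of a determinant of this kind are the weights of $\kron$, with some
slices symmetric and the others alternating. This yields randomized
polynomial-time algorithms for the intersection of all components, for their
least Durfee size, and for an extremal component in any prescribed order of rows
and columns (Theorem~\ref{teor:algoritmos}). No restriction is placed on $\la$,
$\mu$, $r$ or $c$.

The case of rows only, or of columns only, is within reach of known tools.
Determinants of straight matrices are instances of the semi-invariants of quivers
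in~\cite{dw,dz,svdb}, and the corresponding Littlewood-Richardson conditions are
linear by the saturation theorem~\cite{kt}. We claim no novelty for that case.
When rows and columns are mixed, one partition has to appear in one
Littlewood-Richardson coefficient and its conjugate in another. Conjugation is
not linear in the parts, so saturation no longer gives a linear program. Our idea
is to work in the exterior algebra of $V\otimes V$, where conjugation is induced
by a linear map, the exchange of the two factors. The use of this algebra to
detect Littlewood-Richardson coefficients is close to Belkale's tangent space
criterion~\cite{bel}. The combinatorics of $H(r,c)$ is that of Berele and
Regev~\cite{br}.

Our results fall short of a solution of the Kronecker problem in three ways. The
only multiplicities we describe are those of extremal components. The algorithms
are randomized. And for a single non-extremal $\nu$ of bounded Durfee size, our
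positivity test is exact only up to moving a bounded number of cells
(Corollary~\ref{coro:aprox}).

The paper is organized as follows. Section~\ref{sec:car} sets up the character
theory. Section~\ref{sec:lr} introduces the mixed extremal components and
describes their multiplicities. The main theorems are stated and proved in
Section~\ref{sec:det} and illustrated in Section~\ref{sec:ej}.
Section~\ref{sec:ext} contains the algorithms. In Section~\ref{sec:tom} we show
that the union of the components, unlike their intersection, is hard to compute.

\section{Rows, columns and characters}\label{sec:car}

In this section we record a version of Young's rule in which rows and columns are
both allowed. It is a form of the triangularity of hook Schur
functions~\cite{br}. For undefined terms see~\cite{mac}. The symbol $\circ$
denotes the outer product of characters, that is, induction from a Young
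subgroup.

Let $w=w_1\cdots w_m$ be a word in the signs $+$ and $-$. For a partition $\rho$
we put $\rho^+=\rho$ and $\rho^-=\rho'$. Given a composition $a=(a_1,\dots,a_m)$
of $n$, with zero parts allowed, let
\[
\phi_w^a=\chi^{(a_1)^{w_1}}\circ\cdots\circ\chi^{(a_m)^{w_m}}.
\]
Pieri's rules give
\begin{equation}\label{eq:young}
\phi^a_w=\sum_\nu K^w_{\nu a}\,\chi^\nu .
\end{equation}
Here $K^w_{\nu a}$ counts the chains
$\emptyset=\nu(0)\subseteq\cdots\subseteq\nu(m)=\nu$ in which $\nu(t)/\nu(t-1)$
has $a_t$ cells and is a horizontal strip if $w_t=+$, a vertical strip if
$w_t=-$.

Let $H_t=H(r,c)$, where $r$ and $c$ are the numbers of signs $+$ and $-$ among
$w_1,\dots,w_t$. Thus $H_0$ is empty, and $H_t\setminus H_{t-1}$ is a half row if
$w_t=+$ and a half column if $w_t=-$. For $\nu\subseteq H_m$ we define the
composition $\nu^w$ by
\[
\nu^w_t=|\nu\cap H_t|-|\nu\cap H_{t-1}| .
\]
It is obtained by repeatedly removing the first row or the first column, as $w$
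dictates, and it determines $\nu$. A zero in $\nu^w$ is followed only by zeros.
If $m\ge n$, every partition of $n$ lies in $H_m$. We write $a\preccurlyeq b$ if
each partial sum of $a$ is at most the corresponding partial sum of $b$.

\begin{lema}\label{lema:triangular}
If $K^w_{\nu a}>0$, then $\nu\subseteq H_m$ and $a\preccurlyeq\nu^w$. If
$\nu\subseteq H_m$, then $K^w_{\nu,\nu^w}=1$.
\end{lema}

\begin{proof}
A partition lies in $H(r,c)$ exactly when it misses the cell $(r+1,c+1)$. Adding
a horizontal strip to such a partition therefore gives a partition in
$H(r+1,c)$, and adding a vertical strip gives one in $H(r,c+1)$. So every chain
satisfies $\nu(t)\subseteq\nu\cap H_t$, which proves the first claim. For
$a=\nu^w$ all these inclusions are equalities, and the partitions $\nu\cap H_t$
do form an admissible chain.
\end{proof}

\section{Mixed Littlewood-Richardson multitableaux}\label{sec:lr}

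Following~\cite{av}, a {\bf Littlewood-Richardson multitableau} of shape $\la$
and type $a$ is a chain $\emptyset=\la(0)\subseteq\cdots\subseteq\la(m)=\la$
together with a Littlewood-Richardson tableau of shape $\la(t)/\la(t-1)$ and size
$a_t$ for each $t$. Its {\bf content} is the sequence
$\boldsymbol\rho=(\rho(1),\dots,\rho(m))$ of the contents of these tableaux. The
number $c^\la_{\boldsymbol\rho}$ of multitableaux of shape $\la$ and content
$\boldsymbol\rho$ is the multiplicity of
$\chi^{\rho(1)}\times\cdots\times\chi^{\rho(m)}$ in the restriction of $\chi^\la$
to the Young subgroup ${\sf S}_a$.

Let $\lr_w(\la,\mu;a)$ be the number of pairs of multitableaux of type $a$ and
shapes $\la$ and $\mu$ whose $t$-th contents are equal when $w_t=+$ and conjugate
when $w_t=-$. The two constant words give the numbers $\lr$ and $\lr^*$
of~\cite{av}.

For partitions $\sigma(1),\dots,\sigma(m)$ of total size $n$, Frobenius
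reciprocity gives
\begin{equation}\label{eq:frobenius}
\bigl\langle\kron,\chi^{\sigma(1)}\circ\cdots\circ\chi^{\sigma(m)}\bigr\rangle
=\sum_{\boldsymbol\rho,\boldsymbol\eta}
c^\la_{\boldsymbol\rho}\,c^\mu_{\boldsymbol\eta}
\prod_{t=1}^m\kr\bigl(\rho(t),\eta(t),\sigma(t)\bigr).
\end{equation}
Taking each $\sigma(t)$ to be a row or a column and using~\eqref{eq:young}, we
get
\begin{equation}\label{eq:lr}
\lr_w(\la,\mu;a)=\langle\kron,\phi^a_w\rangle
=\sum_\nu K^w_{\nu a}\,\kr(\la,\mu,\nu).
\end{equation}

A component $\nu\subseteq H_m$ is called {\bf $w$-extremal} if no other component
$\gamma\subseteq H_m$ satisfies $\nu^w\preccurlyeq\gamma^w$. For the word $+^n$
these are the maximal components in the dominance order, and for $-^n$ they are
the minimal ones.

\begin{lema}\label{lema:extremas}
The $\preccurlyeq$-maximal compositions $a$ with $\lr_w(\la,\mu;a)>0$ are exactly
the $\nu^w$, with $\nu$ a $w$-extremal component. For such a component,
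$\kr(\la,\mu,\nu)=\lr_w(\la,\mu;\nu^w)$.
\end{lema}

\begin{proof}
By~\eqref{eq:lr} and Lemma~\ref{lema:triangular}, we have
$\lr_w(\la,\mu;\gamma^w)>0$ for each component $\gamma\subseteq H_m$, and each
$a$ with $\lr_w(\la,\mu;a)>0$ lies below one of these $\gamma^w$. If $\nu$ is
$w$-extremal and $a=\nu^w$, only the term of $\nu$ survives in~\eqref{eq:lr}.
\end{proof}

\section{Determinantal realizations}\label{sec:det}

Fix partitions $\la$ and $\mu$ of $n$. For a word $w$ of length $m$, let $M_t$ be
a matrix~\eqref{eq:matrices} of type $w_t$, with different indeterminates for
different $t$. We put
\[
D_w=\det(z_1M_1+\cdots+z_mM_m).
\]
The order of the cells affects only the sign. The main theorems are as follows.

\begin{teor}\label{teor:soporte}
The coefficient of $z_1^{a_1}\cdots z_m^{a_m}$ in $D_w$ is a nonzero polynomial
if and only if $\lr_w(\la,\mu;a)>0$.
\end{teor}

\begin{teor}\label{teor:greene}
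In both formulas below, $\nu$ runs over the components of $\kron$, and all the
matrices involved have disjoint sets of indeterminates.
\begin{enumerate}
\item[\rm(1)] If $M$ is the sum of $r$ straight and $c$ crossed matrices, then
\[
\max_\nu|\nu\cap H(r,c)|=\rank M .
\]
\item[\rm(2)] Let $N\ge n$, and let $f_1\ge\cdots\ge f_N\ge0$ and
$g_1\ge\cdots\ge g_N\ge0$ be integers. If the $M^+_i$ are straight and the
$M^-_j$ are crossed, then
\[
\max_\nu\sum_{(i,j)\in\nu}\max(f_i,g_j)
=\deg_s\det\Bigl(\sum_{i=1}^N s^{f_i}M_i^++\sum_{j=1}^N s^{g_j}M_j^-\Bigr).
\]
\end{enumerate}
\end{teor}

We shall deduce these from a statement in which the single rows and columns in
$\phi^a_w$ are replaced by arbitrary partitions. A {\bf block} of width $k$
consists of $n\times n$ matrices $X^{(1)},\dots,X^{(k)}$ and
$Y^{(1)},\dots,Y^{(k)}$ and a $k\times k$ matrix $U=(u_{de})$, all with
independent indeterminate entries. Its matrix, of type $+$ or $-$ respectively,
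is
\[
\Bigl(\sum_{d,e}u_{de}X^{(d)}_{ip}Y^{(e)}_{jq}\Bigr)
\qquad\text{or}\qquad
\Bigl(\sum_{d,e}u_{de}X^{(d)}_{iq}Y^{(e)}_{jp}\Bigr).
\]
For a partition $\sigma$ with at most $k$ parts we define the differential
operator
\[
\Delta_\sigma(\partial_U)=\prod_{j\ge1}
\det\bigl(\partial/\partial u_{de}\bigr)_{1\le d,e\le\sigma'_j},
\]
which is homogeneous of order $|\sigma|$.

\begin{teor}\label{teor:bloques}
Let $\sigma(1),\dots,\sigma(m)$ be partitions of total size $n$. For each $t$,
let $B_t$ be the matrix of a block of type $w_t$ and width at least
$\ell(\sigma(t))$, with its own indeterminates $U_t$, $X$, $Y$. Then
\begin{equation}\label{eq:polinomio}
\Delta_{\sigma(1)}(\partial_{U_1})\cdots\Delta_{\sigma(m)}(\partial_{U_m})\,
\det(B_1+\cdots+B_m)
\end{equation}
is a nonzero polynomial if and only if $\kron$ and
$\chi^{\sigma(1)^{w_1}}\circ\cdots\circ\chi^{\sigma(m)^{w_m}}$ have a common
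component.
\end{teor}

The proof has three steps. The first writes the determinant in terms of
alternating tensors, the second restricts these tensors to a Young subgroup, and
the third analyzes one block. A real polynomial is zero if it vanishes at all
real points, so we work over $\mathbb R$.

\bigskip
{\em First step.}
Let $V=\mathbb R^n$ with its standard orthonormal basis $e_1,\dots,e_n$, and let
$W=V\otimes V$. Let $F$ be the operator on $W$ that exchanges the two factors.
For $b\le n$, let $\Lambda^b\subseteq W^{\otimes b}$ be the space of alternating
tensors. We identify $W^{\otimes b}$ with $V^{\otimes b}\otimes V^{\otimes b}$.

Schur-Weyl duality gives an orthogonal decomposition
$V^{\otimes b}=\bigoplus_{\rho\vdash b}V_\rho\otimes S^\rho$. Here $S^\rho$ is
the Specht module with an invariant inner product, and $V_\rho\neq0$ because
$b\le n$. Choose isometries $\iota\colon S^\rho\to S^{\rho'}$ such that
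$\iota\pi=\sgn(\pi)\,\pi\iota$ for all $\pi\in{\sf S}_b$. Put
$\omega_\rho=\sum_h x_h\otimes\iota x_h$, where $(x_h)$ is an orthonormal basis
of $S^\rho$. This vector spans the sign-isotypic part of
$S^\rho\otimes S^{\rho'}$, and $S^\rho\otimes S^\eta$ has no such part when
$\eta\ne\rho'$. We obtain the skew Cauchy decomposition (see~\cite{howe})
\[
\Lambda^b=\bigoplus_{\rho\vdash b}L_\rho,\qquad
L_\rho=V_\rho\otimes V_{\rho'}\otimes\omega_\rho .
\]
Since $F^{\otimes b}$ preserves $\Lambda^b$ and exchanges the two copies of
$V^{\otimes b}$,
\begin{equation}\label{eq:flip}
F^{\otimes b}L_\rho=L_{\rho'}.
\end{equation}

Let $v_\la\in\Lambda^n$ be the wedge product of the vectors $e_i\otimes e_j$,
$(i,j)\in\la$, scaled to have length one. It is a highest weight vector of weight
$(\la,\la')$ for $GL(V)\times GL(V)$, so $v_\la\in L_\la$. For any operator
$\Phi$ on $W$, the minor of $\Phi$ with rows $\la$ and columns $\mu$ equals
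$\langle v_\la,\Phi^{\otimes n}v_\mu\rangle$.

The matrix $B_t$ is the submatrix with rows $\la$ and columns $\mu$ of
\[
\Phi_t=\sum_{d,e}u_{de}\,X^{(d)}\otimes Y^{(e)}
\qquad\text{or}\qquad
\Phi_t=\Bigl(\sum_{d,e}u_{de}\,X^{(d)}\otimes Y^{(e)}\Bigr)F,
\]
according as $w_t$ is $+$ or $-$. Let $a_t=|\sigma(t)|$. Because $v_\la$ and
$v_\mu$ are alternating, the part of $\det(\sum B_t)$ of degree $a_t$ in $U_t$
for every $t$ is
\[
\frac{n!}{a_1!\cdots a_m!}\,
\bigl\langle v_\la,(\Phi_1^{\otimes a_1}\otimes\cdots\otimes
\Phi_m^{\otimes a_m})\,v_\mu\bigr\rangle .
\]
The determinant has total degree $n$ in the $U_t$, so the operator
in~\eqref{eq:polinomio} annihilates all its other parts. Moreover,
$\Lambda^n\subseteq\Lambda^{a_1}\otimes\cdots\otimes\Lambda^{a_m}$. Hence, up to
a nonzero constant, \eqref{eq:polinomio} equals
\begin{equation}\label{eq:forma}
\bigl\langle v_\la,(\Psi_1\otimes\cdots\otimes\Psi_m)\,v_\mu\bigr\rangle,
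\qquad
\Psi_t=\Delta_{\sigma(t)}(\partial_{U_t})\,\Phi_t^{\otimes a_t}\big|_{\Lambda^{a_t}}.
\end{equation}

\bigskip
{\em Second step.}
The space $\Lambda^{a_1}\otimes\cdots\otimes\Lambda^{a_m}$ is the orthogonal sum
of the spaces
$L_{\boldsymbol\rho}=L_{\rho(1)}\otimes\cdots\otimes L_{\rho(m)}$.

\begin{lema}\label{lema:restriccion}
The projection of $v_\la$ to $L_{\boldsymbol\rho}$ is nonzero if and only if
$c^\la_{\boldsymbol\rho}>0$.
\end{lema}

\begin{proof}
Let $\varepsilon$ be the central idempotent of ${\sf S}_a$ belonging to
$\chi^{\rho(1)}\times\cdots\times\chi^{\rho(m)}$. The projection is given by
letting $\varepsilon$ act on the first copy of $V^{\otimes n}$ only. Write
$v_\la=v\otimes\omega_\la$ with $0\ne v\in V_\la\otimes V_{\la'}$. Its projection
is $v\otimes\sum_h\varepsilon x_h\otimes\iota x_h$. This is nonzero exactly when
$\varepsilon S^\la\ne0$.
\end{proof}

\bigskip
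{\em Third step.}
We now find all the operators that one block can produce.

\begin{lema}\label{lema:bloque}
As the matrices $X^{(d)}$ and $Y^{(e)}$ of the $t$-th block take all real values,
the operators $\Psi_t$ span the subspace
\[
\bigoplus\Hom(L_\eta,L_\rho)\subseteq\End(\Lambda^{a_t}),
\]
where the sum is over the pairs $(\rho,\eta)$ with
$\kr(\rho,\eta,\sigma(t)^{w_t})>0$.
\end{lema}

\begin{proof}
Write $\sigma=\sigma(t)$ and $b=a_t$, and assume first that $w_t=+$. For
$v,v'\in\Lambda^b$, the multilinear form
$\langle v,(\Theta_1\otimes\cdots\otimes\Theta_b)v'\rangle$ in the operators
$\Theta_h\in\End(W)$ is symmetric. A monomial
$\prod_h\partial/\partial u_{d_he_h}$ of order $b$ therefore sends
$\langle v,\Phi_t^{\otimes b}v'\rangle$ to
\[
b!\,\Bigl\langle v,\Bigl(\bigotimes_h X^{(d_h)}\otimes Y^{(e_h)}\Bigr)v'\Bigr\rangle .
\]
Expand each minor in $\Delta_\sigma(\partial_U)$ as a double sum over
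permutations of its rows and of its columns. We find that, up to a nonzero
constant, $\Psi_t$ is the compression to $\Lambda^b$ of $\xi(X)\otimes\xi(Y)$,
where
\[
\xi(X)=\bigotimes_{j\ge 1}\bigl(X^{(1)}\wedge\cdots\wedge X^{(\sigma'_j)}\bigr)
\ \in\ \End(V)^{\otimes b}=\End(V^{\otimes b}).
\]
Number the cells of $\sigma$ down its columns. Then $\xi(X)$ is the column
antisymmetrization of the tensor that has $X^{(i)}$ in every cell of row $i$.
These last tensors span all row-symmetric tensors. So the $\xi(X)$ span
$y\cdot\End(V^{\otimes b})$, where $y$ is a Young symmetrizer of shape $\sigma$
and ${\sf S}_b$ acts by conjugation. The same holds, independently, for the
$\xi(Y)$. By Schur-Weyl duality,
\[
y\cdot\End(V^{\otimes b})=\bigoplus_{\rho,\eta}
\Hom(V_\eta,V_\rho)\otimes\bigl(y\cdot\Hom(S^\eta,S^\rho)\bigr),
\]
and $y\cdot\Hom(S^\eta,S^\rho)\neq0$ if and only if $\kr(\rho,\eta,\sigma)>0$.

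Take an element $P\otimes f$ of the summand $(\rho,\eta)$ and an element
$Q\otimes g$ of any summand. The compression of
$(P\otimes f)\otimes(Q\otimes g)$ to $\Lambda^b$ is zero unless the second
summand is $(\rho',\eta')$. In that case it is the map $L_\eta\to L_\rho$ given
by a nonzero constant times
\[
\langle\omega_\rho,(f\otimes g)\,\omega_\eta\rangle\;P\otimes Q .
\]
So the span of the $\Psi_t$ lies in the asserted subspace.

Conversely, suppose that $\kr(\rho,\eta,\sigma)>0$, and choose
$0\neq f\in y\cdot\Hom(S^\eta,S^\rho)$. The map $f\mapsto\iota f\iota^{-1}$
commutes with conjugation by ${\sf S}_b$, because the two signs cancel. Hence
$g=\iota f\iota^{-1}$ lies in $y\cdot\Hom(S^{\eta'},S^{\rho'})$. For this choice
\[
\langle\omega_\rho,(f\otimes g)\,\omega_\eta\rangle
=\operatorname{tr}(f^{\sf T}f)>0,
\]
and the maps $P\otimes Q$ span $\Hom(L_\eta,L_\rho)$.

If $w_t=-$, then $\Psi_t$ is an operator of the kind just studied, composed on
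the right with $F^{\otimes b}$. By~\eqref{eq:flip}, the summand
$\Hom(L_\eta,L_\rho)$ now occurs exactly when $\kr(\rho,\eta',\sigma)>0$, and
$\kr(\rho,\eta',\sigma)=\kr(\rho,\eta,\sigma')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teor:bloques}]
The expression~\eqref{eq:forma} is multilinear in the $\Psi_t$, and different
$\Psi_t$ depend on different indeterminates. It therefore vanishes identically if
and only if it vanishes on the tensor product of the spans in
Lemma~\ref{lema:bloque}. That tensor product is the sum of the spaces
$\Hom(L_{\boldsymbol\eta},L_{\boldsymbol\rho})$ for which
$\kr(\rho(t),\eta(t),\sigma(t)^{w_t})>0$ for all $t$. The functional
$\Psi\mapsto\langle v_\la,\Psi v_\mu\rangle$ is nonzero on such a space exactly
when $v_\la$ has a nonzero projection to $L_{\boldsymbol\rho}$ and $v_\mu$ has a
nonzero projection to $L_{\boldsymbol\eta}$. By Lemma~\ref{lema:restriccion} this
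means $c^\la_{\boldsymbol\rho}c^\mu_{\boldsymbol\eta}>0$. So~\eqref{eq:polinomio}
is nonzero if and only if the sum~\eqref{eq:frobenius}, taken for the partitions
$\sigma(t)^{w_t}$, has a positive term.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teor:soporte}]
Apply Theorem~\ref{teor:bloques} with blocks of width one, $U_t=(z_t)$ and
$\sigma(t)=(a_t)$, and use~\eqref{eq:lr}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teor:greene}]
We begin with (2). Merge the two sequences into one sequence
$h_1\ge\cdots\ge h_{2N}$, keeping the order within each. Let $w_t$ be $+$ or $-$
according as $h_t$ comes from $f$ or from $g$. A cell $(i,j)$ with $i,j\le n$
enters $H_t$ at the earlier of the positions of $f_i$ and $g_j$. Therefore
\[
\sum_{(i,j)\in\nu}\max(f_i,g_j)=\sum_t h_t\,\nu^w_t .
\]
The determinant in (2) is $D_w$ at $z_t=s^{h_t}$. Different monomials $z^a$ cannot
cancel, since their coefficients have different multidegrees in the matrices $X$.
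By Theorem~\ref{teor:soporte}, the degree in $s$ is the maximum of $\sum h_ta_t$
over the $a$ with $\lr_w(\la,\mu;a)>0$. As $h$ is weakly decreasing, this sum is
monotone for $\preccurlyeq$. Now (2) follows from Lemma~\ref{lema:extremas}.

For (1), take $N=n+r+c$. Let $f_i=1$ for $i\le r$ and $g_j=1$ for $j\le c$, and
let all other terms be zero. Then (2) says that $\max|\nu\cap H(r,c)|$ is the
degree in $s$ of $\det(sM+M')$, where $M'$ is a sum of at least $n$ further
straight and crossed matrices. This degree is at most $\rank M$.

For the reverse inequality, choose a nonzero minor of $M$ of size $k=\rank M$.
Each matrix~\eqref{eq:matrices} can be specialized to zero or to any matrix unit.
So $M'$ can be specialized to a permutation matrix on the $n-k$ rows and columns
complementary to the minor, with zeros elsewhere. The coefficient of $s^k$ then
becomes the chosen minor, up to sign.
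\end{proof}

\begin{obse}
Formula~\eqref{eq:dvir} is the case $r+c=1$. Indeed, generic matrices $X$ and $Y$
factor as a lower triangular times an upper triangular matrix. Since $\la$ and
$\mu$ are diagrams, these factors act on~\eqref{eq:matrices} by invertible row
and column operations. We may thus take $X=Y=I$. The straight matrix then has
rank $|\la\cap\mu|$, and the crossed one has rank $|\la\cap\mu'|$.
\end{obse}

\section{An example}\label{sec:ej}

Let $\la=\mu=(2,2)$ and $w=+-$. Only the upper left $2\times2$ corners of the
generic matrices intervene, and we keep the same names for them. Then
$M_1=X\otimes Y$ and $M_2=(\widetilde X\otimes\widetilde Y)F$. Put
$P=X^{-1}\widetilde X$ and $Q=Y^{-1}\widetilde Y$, and let $u_1,u_2$ be the
eigenvalues of $PQ$. The operator $(P\otimes Q)F$ is conjugate to
$(PQ\otimes I)F$, whose eigenvalues are $u_1$, $u_2$ and $\pm\sqrt{u_1u_2}$. With
$\tau=u_1+u_2$ and $\delta=u_1u_2$ we get
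\begin{align*}
\frac{D_w}{\det(X)^2\det(Y)^2}
&=(z_1+u_1z_2)(z_1+u_2z_2)(z_1^2-\delta z_2^2)\\
&=z_1^4+\tau\,z_1^3z_2-\tau\delta\,z_1z_2^3-\delta^2z_2^4 .
\end{align*}
The monomial $z_1^2z_2^2$ cancels. By Theorem~\ref{teor:soporte}, neither $(3,1)$
nor $(2,1,1)$ is a component. This agrees with
\[
\chi^{(2,2)}\otimes\chi^{(2,2)}=\chi^{(4)}+\chi^{(2,2)}+\chi^{(1^4)}.
\]
The missing exponent lies between exponents that do occur. So already here the
support of $D_w$ is not the set of lattice points of a convex body.

Mixed words also single out components that are neither maximal nor minimal. The
components of $\chi^{(3,2,1)}\otimes\chi^{(5,1)}$ are
\[
(4,2),\ (4,1,1),\ (3,3),\ (3,2,1),\ (3,1^3),\ (2^3),\ (2,2,1,1).
\]
The only maximal one is $(4,2)$, whereas the only $w$-extremal one for $w=+-$ is
$(4,1,1)$.

\section{Extremal components and Kronecker products}\label{sec:ext}

We now turn the determinants into algorithms. Partitions are given in unary, so
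the input has size about $n$. We use the fact~\cite{sch} that a nonzero
polynomial of degree $d$ over a field vanishes with probability at most $d/|S|$
when its variables are chosen independently and uniformly from a finite set $S$.
In all the statements below, repetition makes the probability of error
exponentially small.

\begin{teor}\label{teor:algoritmos}
Given arbitrary partitions $\la$ and $\mu$ of $n$, the following can be computed
in randomized polynomial time, with $\nu$ running over the components of $\kron$.
\begin{enumerate}
\item[\rm(1)] The numbers $\max_\nu|\nu\cap H(r,c)|$, for all $r$ and $c$.
\item[\rm(2)] The intersection of the diagrams $\nu$, and their least Durfee
size.
\item[\rm(3)] For any given word $w$ of length $n$, the component for which
$\nu^w$ is lexicographically largest. It is $w$-extremal, and its multiplicity is
the number $\lr_w(\la,\mu;\nu^w)$ of pairs of multitableaux.
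\end{enumerate}
\end{teor}

\begin{proof}
(1) We may assume that $r,c\le n$. The minors of the matrix $M$ of
Theorem~\ref{teor:greene} have degree at most $2n$. Substituting random integers
from $\{1,\dots,8n\}$ never raises the rank of $M$, and preserves it with
probability at least $3/4$.

(2) The cell $(r+1,c+1)$ lies in every component exactly when no component is
contained in $H(r,c)$, that is, when the number in (1) is less than $n$. A
partition has Durfee size at most $d$ exactly when it lies in $H(d,d)$.

(3) The last two assertions follow from Lemma~\ref{lema:extremas}. By that lemma
and Theorem~\ref{teor:soporte}, the composition $a=\nu^w$ that we seek is the
lexicographically largest exponent of $z$ in $D_w$. Its coefficient $C$ is a
nonzero polynomial of degree $2n$, with integer coefficients of absolute value at
most $n!\,n^n$. Choose a prime $p>8n\cdot n!\,n^n$ with polynomially many digits,
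and substitute random elements of $\mathbb F_p$ for the entries of all the
matrices $X$ and $Y$. With probability at least $3/4$ the value of $C$ is
nonzero. We assume that this is so.

Start with $K_0=Q_0=\mathbb F_p^n$. At step $t$, the matrix $M_t$ induces a map
$K_{t-1}\to Q_{t-1}$. Let $b_t$ be its rank, $K_t$ its kernel and $Q_t$ its
cokernel. We claim that $b=a$.

Bring the induced maps, one after another, to the form
$\left(\begin{smallmatrix}I&0\\0&0\end{smallmatrix}\right)$. This shows that the
coefficient of $z_1^{b_1}\cdots z_{t-1}^{b_{t-1}}$ in the specialized determinant
is a nonzero constant times
\begin{equation}\label{eq:resto}
\det\Bigl(\sum_{k\ge t}z_kM_k\colon K_{t-1}\to Q_{t-1}\Bigr),
\end{equation}
and that~\eqref{eq:resto} has degree at most $b_t$ in $z_t$. Suppose that
$b_k=a_k$ for all $k<t$. Since the value of $C$ is nonzero, $b_t\ge a_t$.

Assume that $b_t>a_t$. Then $K_{t-1}\neq0$, so $a_1+\cdots+a_{t-1}<n$, and hence
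$a_1,\dots,a_{t-1}$ are all positive. It follows that $\dim K_t\le n-t$. Now
specialize $M_{t+1},\dots,M_n$ anew, choosing each to be a matrix unit that
induces a nonzero map, for as long as the current kernel is nonzero. The
procedure then ends with $K_n=0$. By~\eqref{eq:resto}, this specialization of
$D_w$ contains a monomial whose exponent begins with $a_1,\dots,a_{t-1},b_t$.
That contradicts the choice of $a$. So $b=a$, and $a$ determines $\nu$.
\end{proof}

Part (2) decides, in particular, whether a Kronecker product contains a hook. For
a bounded number of rows and columns we can also look at components that are not
extremal.

\begin{teor}\label{teor:rp}
Fix $r$ and $c$. Given $\la$ and $\mu$, a partition $\sigma$ with at most $r$
rows and a partition $\tau$ with at most $c$ columns, the problem of deciding
whether $\langle\kron,\chi^\sigma\circ\chi^\tau\rangle>0$ belongs to {\rm RP}.
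\end{teor}

\begin{proof}
Use Theorem~\ref{teor:bloques} with $w=+-$, with blocks of widths $r$ and $c$,
and with the partitions $\sigma$ and $\tau'$. Substitute random integers from
$\{1,\dots,8n\}$ for the entries of all the matrices $X$ and $Y$. The determinant
becomes a polynomial of degree at most $n$ in $r^2+c^2$ variables. We compute it
by interpolation and apply the differential operator, all in polynomial time. The
result is a random value of~\eqref{eq:polinomio}, which has degree at most $2n$.
We accept if this value is nonzero.
\end{proof}

\begin{coro}\label{coro:aprox}
Fix $d$. There is a randomized polynomial-time algorithm with the following
properties, for all $\la$ and $\mu$ and all $\nu$ of Durfee size at most $d$. If
$\kr(\la,\mu,\nu)>0$, it accepts with probability at least $3/4$. If it accepts,
then $\kr(\la,\mu,\gamma)>0$ for some $\gamma$ obtained from $\nu$ by moving at
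most $d^2$ cells up into the first $d$ rows.
\end{coro}

\begin{proof}
Apply Theorem~\ref{teor:rp} with $r=c=d$, $\sigma=(\nu_1,\dots,\nu_d)$ and
$\tau=(\nu_{d+1},\nu_{d+2},\dots)$. The character $\chi^\sigma\circ\chi^\tau$
contains $\chi^\nu$. Every component $\gamma$ of it contains $\sigma$ and
satisfies the inequalities $\gamma_{i+j-1}\le\sigma_i+\tau_j$. These give
$\nu_i\le\gamma_i\le\nu_i+d$ for $i\le d$, and $\gamma_i\le\nu_i$ for $i>d$.
\end{proof}

For $d=1$ and $1\le b<n$, the test decides whether at least one of the hooks
$(n-b,1^b)$ and $(n-b+1,1^{b-1})$ is a component. We do not know how to separate
the two in polynomial time.

\section{Discrete tomography and the limits of the method}\label{sec:tom}

The NP-hardness of Kronecker positivity was proved in~\cite{imw}, for unary
input, by a reduction from discrete tomography. It shows that the bound on $r$
and $c$ in Theorem~\ref{teor:rp} cannot be removed unless $\rm NP=RP$. It also
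shows that the union of the components behaves quite differently from their
intersection, although~\eqref{eq:dvir} gives the first row and the first column
of the union. The reduction below is of a familiar kind; compare~\cite{ip}.

\begin{prop}
Given $\la$, $\mu$ and a cell, it is NP-hard to decide whether the cell belongs
to some component of $\kron$.
\end{prop}

\begin{proof}
Let $\la$, $\mu$, $\nu$ be partitions of $n$, and put $r=\ell(\nu)$ and $L=2n$.
Define
\[
\eta=(L-\nu_r,\dots,L-\nu_1),\qquad
\tilde\la=(\eta_1,\dots,\eta_r,\la_1,\la_2,\dots),\qquad
\tilde\mu=(|\eta|,\mu_1,\mu_2,\dots).
\]
Both $\tilde\la$ and $\tilde\mu$ are partitions of $rL$. Let ${\bf y}$ be an
alphabet with $r$ letters, and let ${\bf x}=x_1+{\bf x}'$. Writing $*$ for the
internal product, we have
\[
\sum_\beta s_\beta[{\bf x}]\,(s_{\tilde\la}*s_\beta)[{\bf y}]
=s_{\tilde\la}[{\bf x}{\bf y}]
=\sum_\kappa x_1^{|\kappa|}\,s_\kappa[{\bf y}]\,
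s_{\tilde\la/\kappa}[{\bf x}'{\bf y}].
\]
On the right $\kappa$ has at most $r$ rows. So the top degree in $x_1$ is
$|\eta|$, with coefficient $s_\eta[{\bf y}]\,s_\la[{\bf x}'{\bf y}]$. The left
side has nonnegative coefficients, so only partitions with $\beta_1\le|\eta|$
contribute to it. Comparing the coefficients of $x_1^{|\eta|}s_\mu[{\bf x}']$
gives
\[
(s_{\tilde\la}*s_{\tilde\mu})[{\bf y}]=s_\eta[{\bf y}]\,(s_\la*s_\mu)[{\bf y}].
\]
Since $\eta$ is the complement of $\nu$ in the rectangle $(L^r)$, it follows that
$\kr(\tilde\la,\tilde\mu,(L^r))=\kr(\la,\mu,\nu)$. Finally, $(L^r)$ is the only
partition of $rL$ that contains the cell $(r,L)$.
\end{proof}

\end{document}
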